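\documentclass{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\one}{\mathbf{1}}
\newcommand{\WBP}{\mathcal{WBP}}
\newcommand{\fA}{\mathfrak{A}_2^{\alpha}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\En}{\mathcal{E}_{\alpha}^{\mathrm{strong}}}
\newcommand{\Ens}{\mathcal{E}_{\alpha}^{\mathrm{strong},\ast}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}
\title[The Good-$\lambda$ Lemma without $\lambda$]{A short proof of the two weight Good-$\lambda$ Lemma, without $\lambda$ and without energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a standard $\alpha$-fractional Calder\'on--Zygmund operator acting between the $L^2$ spaces of two locally finite measures $\sigma,\omega$ on $\mathbb{R}^n$. The Good-$\lambda$ Lemma of Sawyer, Shen and Uriarte-Tuero bounds its weak boundedness constant by the testing, Muckenhoupt and energy constants, plus a small multiple of the operator norm. We give a short proof that quotes nothing from two weight theory, and shows that both the energy constants and the norm can be dropped. Coronas, functional energy and surgery are replaced by a Calder\'on--Zygmund decomposition and by the telescoping of $\sqrt{|Q|_\sigma|Q|_\omega}$ along a dyadic grid.
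\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the theorem of Hunt, Muckenhoupt and Wheeden \cite{HuMuWh}, the $A_2$ condition decides whether the Hilbert transform is bounded on a weighted $L^2$ space. For two weights a size condition no longer suffices, and following Sawyer's work on positive operators \cite{Saw}, one also tests the operator on indicators of cubes. Nazarov, Treil and Volberg \cite{NTV4} began this program for the Hilbert transform. It was completed by Lacey, Sawyer, Shen and Uriarte-Tuero \cite{LaSaShUr}, Lacey \cite{Lac} and Hyt\"onen \cite{Hyt}.

For general kernels in higher dimensions, Sawyer, Shen and Uriarte-Tuero \cite{SaShUr1}, \cite{SaShUr2} proved a $T1$ theorem under energy side conditions. It also assumes a weak boundedness property, which controls the interaction of adjacent cubes. On the line the Muckenhoupt conditions control $T^\alpha(\one_Q\sigma)$ outside $Q$ \cite{Hyt}, but in the plane they do not \cite{GrPa}. Lacey and Wick \cite{LaWi} dispensed with weak boundedness in their theorem for Riesz transforms by means of surgery. The general case was settled in \cite{SaShUr3} by the Good-$\lambda$ Lemma: for $0<\lambda<\frac12$,
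\begin{equation}\label{GL}
\WBP_{T^\alpha}\le C\Big(\frac1\lambda\sqrt{\fA}+\fT_{T^\alpha}+\fT^*_{T^\alpha}+\En+\Ens+\sqrt[4]{\lambda}\,\fN_{T^\alpha}\Big).
\end{equation}
The proof in \cite{SaShUr3} reopens the long argument of \cite{SaShUr1}, with its corona decompositions, functional energy and stopping form, to isolate the terms in which weak boundedness enters. These terms are then handled by surgery, using two independent families of grids and a notion of goodness relative to a fixed cube. Very recently Li, Shen, Volberg and Wick \cite{LiShVoWi} showed that testing alone characterizes boundedness of the vector Riesz transform, by an argument that uses the structure of that kernel. For general kernels we know of no proof of \eqref{GL} other than the original one. See \cite{LiShSaWi} for a recent application of the resulting $T1$ theorem.

Our purpose is to prove directly that, in every dimension,
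\begin{equation}\label{short}
\WBP_{T^\alpha}\le C\big(\sqrt{\fA}+\fT_{T^\alpha}+\fT^*_{T^\alpha}\big).
\end{equation}
This contains \eqref{GL}, and is stated in \cite{SaShUr3} only for $n=1$. It is convenient to estimate $\langle T^\alpha(\one_E\sigma),\one_F\rangle_\omega$ for arbitrary sets $E,F$. There are three steps.
\begin{enumerate}
\item Inclusion and exclusion extends testing from a cube $I$ to its triple, at the price of replacing $|I|_\sigma$ by $|7I|_\sigma$.
\item A Calder\'on--Zygmund decomposition localizes the pairing to cubes for which this price can be paid, up to an error that can be absorbed.
\item For two subsets of one cube, the martingale expansion needs no stopping times. Apart from two paraproducts, which are bounded by Bessel's inequality, and a contribution from common atoms, it is dominated by the telescoping differences of $\sqrt{|L|_\sigma|L|_\omega}$.
\end{enumerate}

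Several of the tools are borrowed. Step (2) adapts Tolsa's decomposition \cite{Tol}, which spreads the mass of a cube over a doubling dilate, and it uses the modified maximal function of \cite{NTV1}. Whitney cubes are used to localize two weight inequalities in \cite{Saw} and \cite{LaSaUr}. In step (3), the random grids come from \cite{NTV3} and the expansion over equal scales from \cite{Fig}, and the randomness is used one scale at a time as in \cite{GrHy}. The telescoping quantity is the Hellinger affinity, familiar from Kakutani's theorem \cite{Kak}. Concave functions of this kind are also common in the Bellman function method \cite{NTV2}.

We now define the constants in \eqref{GL}, following \cite{SaShUr3}. Throughout, $\sigma$ and $\omega$ are locally finite positive Borel measures on $\mathbb{R}^n$, common point masses being allowed. We write $|E|_\sigma=\sigma(E)$, fix $0\le\alpha<n$, and put $d\equiv n-\alpha$.

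\subsection{Quasicubes}

A cube is a product $Q=\prod_i[a_i,a_i+\ell)$. It has side length $\ell(Q)=\ell$, center $c_Q$ and concentric dilates $rQ$. Fix a globally biLipschitz map $\Omega$ of $\mathbb{R}^n$. A \emph{quasicube} is the image of a cube under $\Omega$, and side lengths, centers, dilates and dyadic grids are carried over by $\Omega$. The Lebesgue measure of a quasicube satisfies $|Q|\approx\ell(Q)^n$.

\subsection{Standard fractional singular integrals}

A standard $\alpha$-fractional kernel is a real function with
\[
|K^\alpha(x,y)|\le C_{CZ}|x-y|^{-d},\qquad |\nabla K^\alpha(x,y)|\le C_{CZ}|x-y|^{-d-1},
\]
the gradient being taken in either variable. One also requires, for some $\kappa>0$ and $|x-x'|\le\frac12|x-y|$, that $|\nabla K^\alpha(x,y)-\nabla K^\alpha(x',y)|\le C_{CZ}|x-x'|^{\kappa}|x-y|^{-d-1-\kappa}$, and likewise for the adjoint kernel. We will not need this last condition for \eqref{short}.

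The operator $T^\alpha$ is understood through its truncated kernels $K(x,y)=\eta(|x-y|)K^\alpha(x,y)$, set equal to zero on the diagonal. In a \emph{smooth truncation}, $\eta$ is a standard smooth cutoff to an interval $(\delta,R)$. In a \emph{tangent line truncation}, $t^{-d}\eta(t)$ equals $t^{-d}$ on $[\delta,R]$, follows the tangent lines outside this interval, and stays zero once it reaches zero. In both cases $0\le\eta\le1$ and $|t\eta'(t)|\lesssim1$. So $K$ is bounded, vanishes when $x=y$ or $|x-y|$ is large, and satisfies
\begin{equation}\label{kernel}
\begin{gathered}
|K(x,y)|\lesssim|x-y|^{-d},\\
|K(x,y)-K(x,y')|+|K(y,x)-K(y',x)|\lesssim\frac{|y-y'|}{\min\{|x-y|,|x-y'|\}^{d+1}},
\end{gathered}
\end{equation}
uniformly in $\delta,R$. The second line follows from the mean value theorem if $|y-y'|$ is at most half the minimum, and from the first line otherwise. Nothing else about $K$ will be used. Implied constants depend only on $n$, $\alpha$, the constants of the kernel and cutoffs, and the biLipschitz constants of $\Omega$.

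\subsection{Testing, weak boundedness and restricted weak type}

Let $\fN_{T^\alpha}$ be the norm of $f\mapsto T^\alpha(f\sigma)$ from $L^2(\sigma)$ to $L^2(\omega)$. The testing constant $\fT_{T^\alpha}$ is the best constant in
\[
\|\one_QT^\alpha(\one_Q\sigma)\|_{L^2(\omega)}\le\fT_{T^\alpha}\sqrt{|Q|_\sigma}\qquad\text{for all quasicubes }Q.
\]
A star always denotes the dual constant, obtained by exchanging the two measures and the two variables of the kernel. The \emph{restricted weak type} constant $\fR_{T^\alpha}$ is the best constant in
\begin{equation}\label{rwt}
\Big|\int_FT^\alpha(\one_E\sigma)\,d\omega\Big|\le\fR_{T^\alpha}\sqrt{|E|_\sigma|F|_\omega}
\end{equation}
over all Borel sets with $|E|_\sigma,|F|_\omega<\infty$. The weak boundedness constant $\WBP_{T^\alpha}$ is the best constant in \eqref{rwt} when $E,F$ are disjoint quasicubes of comparable side length, one of them contained in the triple of the other. All these inequalities are required uniformly in the truncations, which are tangent line truncations unless stated otherwise.

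\subsection{Muckenhoupt conditions}

For a quasicube $Q$, let $|Q|^\circ_\omega$ be $|Q|_\omega$ minus the largest $\omega$-mass of a common atom of $\sigma$ and $\omega$ in $Q$, if there is one. The one-tailed and punctured constants are
\[
\mathcal{A}_2^\alpha\equiv\sup_Q|Q|_\omega\int_{Q^c}\frac{d\sigma(y)}{(|Q|^{1/n}+|y-c_Q|)^{2d}},
\qquad
A_2^{\alpha,\mathrm{punct}}\equiv\sup_Q\frac{|Q|^\circ_\omega\,|Q|_\sigma}{|Q|^{2d/n}},
\]
and $\fA$ is the sum of these two constants and their duals.

\subsection{The strong quasienergy conditions}

These occur in the statements of the corollaries and in none of our estimates. Fix goodness parameters $\mathbf r,\varepsilon$. Given a dyadic quasigrid and a quasicube $L$, let $\mathcal{M}(L)$ consist of the maximal members $J\subset L$ of the quasigrid with
\[
\ell(J)\le2^{-\mathbf r}\ell(L),\qquad\operatorname{dist}(\Omega^{-1}J,\Omega^{-1}\partial L)\ge\tfrac12\ell(J)^\varepsilon\ell(L)^{1-\varepsilon}.
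\]
Call $L$ alternate if its $2^n$ children belong to the quasigrid. In that case let $\mathcal{M}^k(L)$ consist of those $J$ that lie in a member of $\mathcal{M}(L)$ and belong to $\mathcal{M}(L')$, where $L'$ is the $k$th ancestor of some child of $L$. Put
\begin{gather*}
e(J,I)\equiv\frac1{|I|_\sigma}\Big(\int_I\frac{d\sigma(y)}{(|J|^{1/n}+|y-c_J|)^{d+1}}\Big)^2\inf_{c\in\mathbb{R}^n}\int_J|x-c|^2d\omega(x),\\
(\En)^2\equiv\sup_{I=\dot\cup I_r}\sum_r\sum_{J\in\mathcal{M}(I_r)}e(J,I)+\sup_{I\text{ alternate},\ k\ge0}\ \sum_{J\in\mathcal{M}^k(I)}e(J,I),
\end{gather*}
where the suprema also run over all dyadic quasigrids.

\section{The Good-$\lambda$ Lemma without $\lambda$}

\begin{theorem}\label{main}
Let $T^\alpha$ be a standard $\alpha$-fractional singular integral on $\mathbb{R}^n$, $0\le\alpha<n$. For all locally finite positive Borel measures $\sigma,\omega$ and every globally biLipschitz $\Omega$,
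\[
\WBP_{T^\alpha}\le\fR_{T^\alpha}\le C\big(\sqrt{\fA}+\fT_{T^\alpha}+\fT^*_{T^\alpha}\big).
\]
\end{theorem}

The first inequality holds by definition, and the second is proved in Section \ref{proof}. The second also bounds the bilinear indicator/cube testing constant. Its control by testing and Muckenhoupt constants was asked about in \cite{SaUr}.

\subsection{Corollaries}

\begin{corollary}[The Good-$\lambda$ Lemma of \cite{SaShUr3}]
Inequality \eqref{GL} holds for all $0<\lambda<\frac12$, with $C$ independent of $\lambda$.
\end{corollary}

\begin{proof}
The right side of \eqref{GL} is at least the right side of \eqref{short}.
\end{proof}

The lemma was designed to remove the last term from the following theorem. We quote it only in order to carry out that removal, and it plays no part in Section \ref{proof}.

\begin{theorem}[{\cite[Theorem 1(1)]{SaShUr2}}]\label{old}
In the setting of Theorem \ref{main}, let $\mathbf r$ be sufficiently large and $\varepsilon$ sufficiently small, depending on $n$ and $\alpha$. Then, uniformly in smooth truncations,
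\[
\fN_{T^\alpha}\le C\big(\sqrt{\fA}+\fT_{T^\alpha}+\fT^*_{T^\alpha}+\En+\Ens+\WBP_{T^\alpha}\big).
\]
\end{theorem}

\begin{corollary}[{\cite[Theorem 2]{SaShUr3}}]\label{T1}
Theorem \ref{old} holds with the term $\WBP_{T^\alpha}$ deleted.
\end{corollary}

\begin{proof}
Substitute \eqref{short}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{Preliminaries}

Fix one truncated kernel $K$. Replace it by $K(\Omega x,\Omega y)$ and pull back both measures by $\Omega$. This preserves \eqref{kernel}, turns quasicubes into cubes, and changes $\fA$ by at most a bounded factor. So we work with ordinary cubes, and from now on $|x|$ is the maximum norm. Write $\fT,\fT^*,\fR$ for the constants of this one kernel, put $A\equiv\sqrt{\fA}$, and assume $A+\fT+\fT^*<\infty$. The form
\[
B(f,g)\equiv\iint K(x,y)f(y)g(x)\,d\sigma(y)\,d\omega(x)
\]
is continuous on $L^1(\sigma)\times L^1(\omega)$, which justifies the expansions below. A set appearing as an argument of $B$ stands for its indicator. Let $\fC$ be the best constant in \eqref{rwt} over all pairs of cubes $E,F$. Our hypotheses are symmetric in $\sigma$ and $\omega$, so every estimate has a dual.

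The one-tailed condition, and its limit as $Q$ shrinks to a point $z$, give
\begin{equation}\label{tail}
|Q|_\sigma\int_{(3Q)^c}\frac{d\omega(x)}{|x-c_Q|^{2d}}\lesssim A^2,\qquad
\sigma\{z\}\int_{x\ne z}\frac{d\omega(x)}{|x-z|^{2d}}\lesssim A^2.
\end{equation}
As in \cite{LiShVoWi}, we express the remaining size information through the mass off the diagonal. For every cube $L$,
\begin{equation}\label{off}
D(L)\equiv(\sigma\times\omega)\{(y,x)\in L\times L:y\ne x\}\lesssim A^2\ell(L)^{2d}.
\end{equation}
If $L$ contains no common atom, this is the punctured condition. Otherwise let $z$ be a common atom in $L$ of largest $\omega$-mass. Then $D(L)\le|L|_\sigma|L\setminus\{z\}|_\omega+|L\setminus\{z\}|_\sigma\,\omega\{z\}$, and we apply the punctured condition and the dual of \eqref{tail}.

It follows that $\fR<\infty$. Indeed, tile $\mathbb{R}^n$ by congruent cubes $L$ so large that $K(x,y)=0$ for $y\in L$, $x\notin3L$. The restrictions of $K$ to the sets $3L\times L$ have Hilbert--Schmidt norms at most $\|K\|_\infty D(3L)^{1/2}$, which is bounded in $L$. Hence $B$ is bounded on $L^2(\sigma)\times L^2(\omega)$.

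Finally, for a locally finite measure $\rho$ and a measure $\tau$ of finite total mass $\|\tau\|$, let $M_\rho\tau(y)$ be the supremum of $|L|_\tau/|3L|_\rho$ over the cubes $L$ containing $y$ in their interior, with $0/0=0$. The sets $\{M_\rho\tau>t\}$ are open. Vitali's covering lemma, followed by integration in $t$ when $\rho$ is finite, gives
\begin{equation}\label{max}
|\{M_\rho\tau>t\}|_\rho\le\frac{\|\tau\|}{t},\qquad
\int(M_\rho\tau)^\theta d\rho\le\frac{\|\rho\|^{1-\theta}\|\tau\|^\theta}{1-\theta},\quad0<\theta<1.
\end{equation}

\subsection{Testing on the triple of a cube}

\begin{lemma}\label{triple}
For every cube $I$ and Borel set $F\subset3I$, we have $|B(I,F)|\lesssim(A+\fT)\sqrt{|7I|_\sigma|F|_\omega}$.
\end{lemma}

\begin{proof}
We may suppose that $F$ lies in one of the $3^n$ translates $J$ of $I$ that tile $3I$. On the interval $[-1,2)$ we have
\[
\one_{[-1,0)}=\one_{[-1,2)}-\one_{[0,3)},\quad
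\one_{[0,1)}=\one_{[-2,1)}+\one_{[0,3)}-\one_{[-1,2)},\quad
\one_{[1,2)}=\one_{[-1,2)}-\one_{[-2,1)}.
\]
Each interval on the right has length $3$ and contains $[0,1)$. Rescaling and taking products, we obtain $\one_I=\sum\pm\one_P+h$, where the sum has at most $3^n$ terms, each $P$ is a cube with $J\subset P\subset5J\subset7I$, and $|h|\lesssim\one_{7I\setminus3J}$. Testing on $P$ gives $|B(P,F)|\le\fT\sqrt{|7I|_\sigma|F|_\omega}$. By \eqref{kernel} and \eqref{off},
\[
|B(h,F)|\lesssim\ell(I)^{-d}\,|7I\setminus3J|_\sigma|F|_\omega\lesssim A\sqrt{|7I|_\sigma|F|_\omega}.\qedhere
\]
\end{proof}

\subsection{Localization}

\begin{lemma}\label{local}
Let $E$ be a Borel subset of a cube $Q$, let $F$ be a bounded Borel set, and let $0<\lambda<\frac12$. There are pairwise disjoint cubes $I\subset Q$ with $\sum_I\one_{27I}\lesssim1$ and $\sum_I|27I|_\sigma\lesssim|E|_\sigma/\lambda$, such that
\[
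|B(E,F)|\le\sum_I|B(E\cap I,F\cap3I)|+C\big(A+\sqrt\lambda\,\fR\big)\sqrt{|E|_\sigma|F|_\omega}.
\]
\end{lemma}

\begin{proof}
If $|E|_\sigma=0$, no cubes are needed. If $|29Q|_\sigma\le2|E|_\sigma/\lambda$, the single cube $Q$ will do, since Cauchy--Schwarz and \eqref{tail} give $|B(E,F\setminus3Q)|\lesssim A\sqrt{|E|_\sigma|F|_\omega}$. Exclude these cases, and put $\mu\equiv\one_E\sigma$ and $\nu\equiv\one_F\omega$.

\smallskip\emph{The Whitney cubes.}
Let $U$ be the union of $\{M_\sigma\mu>\lambda\}$ and an open neighborhood of $E$ of $\sigma$-measure at most $2|E|_\sigma$. By \eqref{max}, $|U|_\sigma\le2|E|_\sigma/\lambda$, so $29Q\not\subset U$. The maximal dyadic subcubes $I$ of $Q$ with $29I\subset U$ cover $E$, and by maximality $59I\not\subset U$. Thus $\operatorname{dist}(\cdot,U^c)\approx\ell(I)$ on $27I$. This gives $\sum_I\one_{27I}\lesssim\one_U$, and with it the two stated properties of the cubes. Discard those with $|I|_\mu=0$.

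Fix $I$, and write $I_j\equiv3^jI$ and $\ell_j\equiv\ell(I_j)$. We have
\begin{equation}\label{light}
|I_j|_\mu\le\lambda|I_{j+1}|_\sigma\qquad\text{and}\qquad|I_j|_\mu|I_{j+1}|_\omega\lesssim A^2\ell_j^{2d},\qquad j\ge4.
\end{equation}
The first inequality holds because the interior of $I_j$ meets $U^c$. For the second, put $P=E\cap I_j$ and $L=I_{j+1}$. The first gives $|P|_\sigma\le|L\setminus P|_\sigma$, so
\[
|P|_\sigma|L|_\omega\le|P|_\sigma|L\setminus P|_\omega+|L\setminus P|_\sigma|P|_\omega\le D(L),
\]
and \eqref{off} applies.

\smallskip\emph{The doubling dilates.}
Let $\beta\equiv9^{d+1}$, and choose $m=m(I)\ge4$ to maximize $\beta^{-m}|I_m|_\mu$. This is possible since $\mu$ is finite. Then
\begin{equation}\label{doub}
|I_j|_\mu\le\beta^{j-m}|I_m|_\mu,\qquad j\ge4.
\end{equation}
We spread the mass of $E\cap I$ over $\widehat I\equiv I_{m+1}$ by setting
\[
\varphi_I\equiv\frac{|I|_\mu}{|\widehat I|_\sigma}\one_{\widehat I},\qquad\varphi\equiv\sum_I\varphi_I,\qquad\text{so that}\quad\int\varphi\,d\sigma=|E|_\sigma.
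\]
For a finite measure $\tau$ put $M_I(\tau)\equiv\sup_{j\ge1}|I_j|_\tau/|I_{j+1}|_\mu$, which is at most $M_\mu\tau$ on $I$. Then
\begin{equation}\label{kolm}
\sum_I|I|_\mu M_I(\tau)^\theta\le\frac{|E|_\sigma^{1-\theta}\|\tau\|^\theta}{1-\theta}
\qquad\text{and}\qquad
\frac{|3\widehat I|_\tau}{|\widehat I|_\sigma}\lesssim\lambda M_I(\tau).
\end{equation}
The first inequality follows from \eqref{max}, and the second from $|I_{m+3}|_\mu\le\beta^3|I_m|_\mu\le\beta^3\lambda|\widehat I|_\sigma$.

\smallskip\emph{The three error terms.}
We have
\begin{equation}\label{split}
B(E,F)-\sum_IB(E\cap I,F\cap3I)=B(\varphi,F)-\sum_IB(\varphi_I,F\cap3\widehat I)+\sum_IR_I,
\end{equation}
where
\[
R_I\equiv B\big(E\cap I,F\cap(3\widehat I\setminus3I)\big)+B\big(\one_{E\cap I}-\varphi_I,F\setminus3\widehat I\big).
\]

For the first term let $Y_t\equiv\{\varphi>t\}$, so that $|Y_t|_\sigma\le|E|_\sigma/t$. Apply \eqref{kolm} with $\tau=\one_{Y_t}\sigma$. Since $|\widehat I|_\tau\le|\widehat I|_\sigma$,
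\[
t|Y_t|_\sigma\le\int\varphi\,d\tau\le\sum_I|I|_\mu\Big(\frac{|\widehat I|_\tau}{|\widehat I|_\sigma}\Big)^{2/3}\lesssim|E|_\sigma^{1/3}\big(\lambda|Y_t|_\sigma\big)^{2/3}.
\]
Thus $|Y_t|_\sigma\lesssim|E|_\sigma\min\{t^{-1},\lambda^2t^{-3}\}$, and
\[
|B(\varphi,F)|\le\int_0^\infty|B(Y_t,F)|\,dt\le\fR\int_0^\infty\sqrt{|Y_t|_\sigma|F|_\omega}\,dt\lesssim\sqrt\lambda\,\fR\sqrt{|E|_\sigma|F|_\omega}.
\]

For the second term, the definition of $\fR$ and \eqref{kolm} give
\begin{equation}\label{second}
|B(\varphi_I,F\cap3\widehat I)|\le\fR\,|I|_\mu\big(|3\widehat I|_\nu/|\widehat I|_\sigma\big)^{1/2}\lesssim\sqrt\lambda\,\fR\,|I|_\mu M_I(\nu)^{1/2}.
\end{equation}

For the third, use the size of $K$ in the first part of $R_I$. In the second part use the smoothness of $K$, noting that $\one_{E\cap I}-\varphi_I$ is supported in $\widehat I$ and has $\sigma$-mean zero. This gives
\[
|R_I|\lesssim|I|_\mu\sum_{j\ge3}\min\{1,3^{m-j}\}\,\ell_j^{-d}\,|I_j|_\nu.
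\]
Now $|I_j|_\nu^2\le M_I(\nu)|I_{j+1}|_\mu|I_j|_\omega$, and $|I_{j+1}|_\mu|I_j|_\omega\lesssim A^2\ell_j^{2d}$ for all $j\ge3$ by \eqref{light}. When $j\le m$, \eqref{doub} and \eqref{light} improve this to
\[
|I_{j+1}|_\mu|I_j|_\omega\le\beta^{j+1-m}|I_m|_\mu|I_m|_\omega\lesssim\beta^{j-m}A^2\ell_m^{2d}=9^{j-m}A^2\ell_j^{2d}.
\]
Therefore
\begin{equation}\label{third}
|R_I|\lesssim A\,|I|_\mu M_I(\nu)^{1/2}\sum_j3^{-|j-m|}\lesssim A\,|I|_\mu M_I(\nu)^{1/2}.
\end{equation}
Sum \eqref{second} and \eqref{third} over $I$ by \eqref{kolm} with $\theta=\frac12$, and insert the three bounds in \eqref{split}.
\end{proof}

Take $E=Q$ in Lemma \ref{local}, so that $E\cap I=I$. Lemma \ref{triple} and Cauchy--Schwarz then give
\begin{equation}\label{cubes}
\fC\lesssim\lambda^{-1/2}(A+\fT)+\lambda^{1/2}\,\fR,\qquad0<\lambda<\tfrac12.
\end{equation}

\begin{remark}
Since $\WBP\le\fC$ and $\fR\le\fN$, inequality \eqref{cubes} can already replace \eqref{GL} in the absorption that proves \cite[Theorem 2]{SaShUr3}. So Lemmas \ref{triple} and \ref{local} suffice for Corollary \ref{T1}. The next subsection serves to make the coefficient of $\fT$ independent of $\lambda$ without appeal to Theorem \ref{old}.
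\end{remark}

\subsection{Two subsets of one cube}

Put $H(L)\equiv\sqrt{|L|_\sigma|L|_\omega}$. We write $\langle f\rangle_L$ for the $\sigma$-average of $f$ on $L$ and $\langle g\rangle_L$ for the $\omega$-average of $g$. Averages over null sets are zero. The following lemma takes the place of the energy conditions.

\begin{lemma}\label{tele}
Let $\sigma,\omega$ be finite, let $0\le f,g\le1$, let $\cD$ be a dyadic grid, and let $s\ge1$. For $L\in\cD$ with $H(L)>0$, let $I$ run over the descendants of $L$ of side length $2^{-s}\ell(L)$. Put $a_I\equiv\sqrt{|I|_\sigma/|L|_\sigma}$, $b_I\equiv\sqrt{|I|_\omega/|L|_\omega}$ and
\[
\delta_s(L)^2\equiv\sum_I\Big[(a_I-b_I)^2+a_I^2\big(\langle f\rangle_I-\langle f\rangle_L\big)^2+b_I^2\big(\langle g\rangle_I-\langle g\rangle_L\big)^2\Big].
\]
Then $\sum_LH(L)\,\delta_s(L)^2\lesssim s\sqrt{\|\sigma\|\,\|\omega\|}$.
\end{lemma}

\begin{proof}
Since $a$ and $b$ are unit vectors in $\ell^2$,
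\[
H(L)\,\|a-b\|^2=2\Big(H(L)-\sum_IH(I)\Big).
\]
The sum of $H$ over any one generation is at most $\sqrt{\|\sigma\|\,\|\omega\|}$. So the sum of the right side over $L$ telescopes, and is at most $2s\sqrt{\|\sigma\|\,\|\omega\|}$. This handles the first term of $\delta_s^2$.

Now apply this bound to the pair $((1+f)\sigma,\omega)$. The function $H$ changes by a factor between $1$ and $\sqrt2$, and $a_I$ becomes $\tilde a_I=a_I\sqrt{(1+\langle f\rangle_I)/(1+\langle f\rangle_L)}$. Since
\[
a_I\,|\langle f\rangle_I-\langle f\rangle_L|\le4|\tilde a_I-a_I|\le4|\tilde a_I-b_I|+4|a_I-b_I|,
\]
the second term is handled as well. The third is symmetric.
\end{proof}

\begin{lemma}\label{bounded}
If $E,F$ are Borel subsets of a cube $Q$, then $|B(E,F)|\lesssim(A+\fT+\fT^*+\fC)\,H(3Q)$.
\end{lemma}

\begin{proof}
Restrict both measures to $3Q$. This preserves \eqref{tail} and \eqref{off}, and we will use $\fT,\fT^*,\fC$ only for subcubes of $3Q$. Put $f=\one_E$, $g=\one_F$ and $H_0=H(3Q)$. Let $\cD=\bigcup_{k\in\mathbb{Z}}\cD_k$ be the random grid with
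\[
\cD_k\equiv\Big\{\ell(Q)\Big(2^{-k}\big([0,1)^n+p\big)+\sum_{i>k}2^{-i}\xi_i\Big):p\in\mathbb{Z}^n\Big\},
\]
where the $\xi_i$ are independent and uniform on $\{0,1\}^n$.

\smallskip\emph{The expansion.}
Let $f_k$ and $g_k$ be the conditional expectations of $f$ and $g$ on $\cD_k$, with respect to $\sigma$ and $\omega$ respectively. Put $u_k=\frac12(f_k+f_{k+1})$ and $v_k=\frac12(g_k+g_{k+1})$. By martingale convergence,
\[
B(f,g)=B(f_1,g_1)+\sum_{k\ge1}\big[B(u_k,g_{k+1}-g_k)+B(f_{k+1}-f_k,v_k)\big].
\]
The first term is $O(\fC H_0)$. By symmetry it remains to estimate the sum of $B(u_k,\triangle_J)$, where $\triangle_J\equiv\one_J(g_{k+1}-g_k)$, over all $k\ge1$ and all $J\in\cD_k$ that meet $Q$. These cubes satisfy $3J\subset3Q$.

Let $\gamma_J\equiv\langle f\rangle_{3J}\in[0,1]$, which is also the $\sigma$-average of $u_k$ on $3J$. By testing on $3Q$ and orthogonality of the $\triangle_J$,
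\[
\Big|\sum_J\gamma_JB(\one_{3Q},\triangle_J)\Big|\le\fT\sqrt{|3Q|_\sigma}\,\Big\|\sum_J\gamma_J\triangle_J\Big\|_{L^2(\omega)}\le\fT H_0.
\]
So we may replace $u_k$ by $u_k-\gamma_J$. On $3J$, this function and $\triangle_J$ are constant on each of the $6^n$ cubes from $\cD_{k+1}$, and we use $\fC$. Off $3J$ we use the smoothness of $K$ and $\int\triangle_Jd\omega=0$. The result is
\[
|B(u_k-\gamma_J,\triangle_J)|\lesssim\fC N_J+\sum_{s\ge2}2^{-s}P_{J,s},
\]
where
\[
N_J\equiv\|\one_{3J}(u_k-\gamma_J)\|_{L^2(\sigma)}\|\triangle_J\|_{L^2(\omega)},\qquad
P_{J,s}\equiv\frac{\|\triangle_J\|_{L^1(\omega)}}{(2^s\ell(J))^d}\int_{2^sJ\setminus J}|u_k-\gamma_J|\,d\sigma.
\]

Call $J$ \emph{$s$-central} if $2^sJ$ is contained in the $(s+1)$st ancestor of $J$. The numbers $N_J$ and $P_{J,s}$ are determined by $J$ and $\cD_k$. Given $\cD_k$, the cube $J$ is equally likely to occupy each of the $2^{(s+1)n}$ positions in that ancestor, and $2^{sn}$ of these are $s$-central. So restricting a sum to $s$-central cubes multiplies its expectation by exactly $2^{-n}$. As $B(f,g)$ does not depend on the grid, it suffices to show that for every grid and every $s\ge2$,
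\begin{equation}\label{goal}
\sum_{J\ 2\text{-central}}N_J\lesssim H_0,\qquad\sum_{J\ s\text{-central}}P_{J,s}\lesssim sAH_0.
\end{equation}

\smallskip\emph{The cubes under one ancestor.}
Fix $s$ and $L\in\cD_{k-s-1}$, and let $\sum'$ denote summation over the $s$-central cubes $J\in\cD_k$ contained in $L$. These satisfy $3J\subset L$. We may assume $H(L)>0$, since otherwise all the terms vanish. With $\delta\equiv\delta_{s+2}(L)$, we claim
\begin{equation}\label{three}
\int_L|u_k-\langle f\rangle_L|^2d\sigma\le\delta^2|L|_\sigma,\quad
{\sum}'\|\triangle_J\|_{L^2(\omega)}^2\le\delta^2|L|_\omega,\quad
{\sum}'|J|_\omega\big(\gamma_J-\langle f\rangle_L\big)^2\lesssim\delta^2|L|_\omega.
\end{equation}
The first two follow from orthogonality of martingale differences. For the third, use $b_I^2\le2(a_I-b_I)^2+2a_I^2$ for the children $I$ of $J$, the bound $|\gamma_J-\langle f\rangle_L|\le1$, and then Jensen's inequality:
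\begin{align*}
{\sum}'\frac{|J|_\omega}{|L|_\omega}\big(\gamma_J-\langle f\rangle_L\big)^2
&\le2\delta^2+2{\sum}'\frac{|J|_\sigma}{|L|_\sigma}\big(\gamma_J-\langle f\rangle_L\big)^2\\
&\le2\delta^2+\frac2{|L|_\sigma}{\sum}'\int_{3J}|u_k-\langle f\rangle_L|^2d\sigma\lesssim\delta^2.
\end{align*}

Replacing the mean $\gamma_J$ by $\langle f\rangle_L$ can only increase $N_J$. So \eqref{three} and Cauchy--Schwarz give $\sum'N_J\lesssim H(L)\delta^2$, and Lemma \ref{tele} proves the first half of \eqref{goal}. They also give
\[
{\sum}'P_{J,s}\lesssim\frac{|L|_\sigma}{\ell(L)^d}\,{\sum}'\|\triangle_J\|_{L^2(\omega)}\sqrt{|J|_\omega}\,\big(\delta+|\gamma_J-\langle f\rangle_L|\big)\lesssim\frac{H(L)^2}{\ell(L)^d}\,\delta^2.
\]
If $H(L)^2\le2D(L)$, this is $O(AH(L)\delta^2)$ by \eqref{off}. By Lemma \ref{tele}, such cubes $L$ contribute $O(sAH_0)$ in total.

\smallskip\emph{Common point masses.}
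Suppose instead that $H(L)^2>2D(L)$. Then $\sum_{z\in L}p_zq_z>\frac12$, where $p_z=\sigma\{z\}/|L|_\sigma$ and $q_z=\omega\{z\}/|L|_\omega$. So $p_z>\frac12$ for some $z$, and then $p_zq_z+(1-p_z)(1-q_z)>\frac12$ forces $q_z>\frac12$. Say that $z$ \emph{dominates} $L$. Since $|\triangle_J|\le1$ and $|u_k-\gamma_J|\le1$,
\[
{\sum}'P_{J,s}\lesssim\frac{D(L)}{\ell(L)^d}\le2\,\frac{\sigma\{z\}\,|L\setminus\{z\}|_\omega+\omega\{z\}\,|L\setminus\{z\}|_\sigma}{\ell(L)^d}.
\]
The cubes dominated by a given $z$ are nested, so their union $L_z$ has $|L_z|_\omega\le2\omega\{z\}$. Summing over them, and using Cauchy--Schwarz and \eqref{tail}, we get
\[
\sigma\{z\}\sum_L\frac{|L\setminus\{z\}|_\omega}{\ell(L)^d}\lesssim\sigma\{z\}\int_{L_z\setminus\{z\}}\frac{d\omega(x)}{|x-z|^d}\lesssim A\sqrt{\sigma\{z\}\,\omega\{z\}}.
\]
The other term is symmetric. Since $\sum_z\sqrt{\sigma\{z\}\omega\{z\}}\le H_0$, this completes the proof of \eqref{goal}.
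\end{proof}

\subsection{Absorption}

Put $S\equiv A+\fT+\fT^*+\fC$, and let $E,F$ be bounded Borel sets. Apply Lemma \ref{local} to $B(E,F)$, obtaining cubes $I$. For each $I$, apply the dual of Lemma \ref{local} to $B(E\cap I,F\cap3I)$, with $3I$ in the role of $Q$. This produces cubes $J\subset3I$. The cubes $9J$ lie in $27I$, have bounded overlap, and satisfy $\sum_J|9J|_\omega\lesssim|F\cap3I|_\omega/\lambda$. Lemma \ref{bounded}, applied in each cube $3J$, gives
\[
\sum_J|B(E\cap I\cap3J,F\cap J)|\lesssim S\sum_JH(9J)\lesssim S\lambda^{-1/2}\sqrt{|27I|_\sigma|F\cap3I|_\omega}.
\]
Hence
\[
|B(E\cap I,F\cap3I)|\lesssim\Big(S\lambda^{-1/2}\sqrt{|27I|_\sigma}+\big(A+\sqrt\lambda\,\fR\big)\sqrt{|E\cap I|_\sigma}\Big)\sqrt{|F\cap3I|_\omega}.
\]
Sum over $I$ by Cauchy--Schwarz. Since bounded sets suffice in the definition of $\fR$, we obtain
\[
\fR\lesssim\lambda^{-1}S+\sqrt\lambda\,\fR.
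\]
As $\fR$ is finite, a fixed small $\lambda$ gives $\fR\lesssim A+\fT+\fT^*+\fC$. Now insert \eqref{cubes}, with a new small value of $\lambda$, and absorb once more:
\[
\fR\lesssim A+\fT+\fT^*.
\]
The constant does not depend on the truncation, so Theorem \ref{main} is proved.\qed

\end{document}
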